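\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\title{The Obstructions to Small Trelliswidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\la{\lambda}
\def\pw{\operatorname{pw}}
\def\hO{\widehat{O}}
\def\del{\backslash}

\begin{document}
\maketitle

\begin{abstract}
The trelliswidth of a linear code can exceed its treewidth by a factor
logarithmic in the blocklength. We identify the minors responsible for this
when the treewidth is bounded. Let $O_h$ be the cut-set code of the
outerplanar graph obtained from an edge by $h$ rounds of gluing on triangles.
We prove that a code of branchwidth at most $w$ that has neither $O_h$ nor
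its dual as a minor has trelliswidth at most a constant (depending on $w$)
times $h^w$. This holds over every field, and indeed for all matroids, and the
exponent $w$ is best possible. Over a fixed finite field, we improve the bound
to one that is linear in $h$. It follows that a minor-closed family of codes
over a finite field has bounded trelliswidth if and only if, for some $h$, it
omits both $O_h$ and its dual.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tree realization describes a linear code $\cC$ by local constraints placed
at the nodes of a tree. Message passing on such a realization performs exact
maximum-likelihood decoding, at a cost exponential in the largest dimension of
a local constraint \cite{For01,For03}. Minimizing this dimension over all
trees gives the \emph{treewidth} $\kappa(\cC)$. Minimizing it over paths, that
is, over trellises with all coordinate orders, gives the \emph{trelliswidth}
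$\tau(\cC)$.

The ratio $\tau/\kappa$ is at most logarithmic in the blocklength, and certain
cut-set codes of treewidth two attain this order of growth
\cite{Kas09a,Kas09b}. At the other extreme, Kashyap and Thangaraj \cite{KT11}
proved that $\tau=\kappa$ for MDS and Reed-Muller codes. They left open
whether any family other than those cut-set codes gains significantly from the
use of trees, and they called for more widely applicable methods of comparing
the two parameters.

In this paper, we determine what forces a code of bounded treewidth to have
large trelliswidth. The answer is in terms of \emph{minors}, the codes obtained
by puncturing and shortening. Let $O_h$ be the cut-set code of the outerplanar
graph defined in Section~\ref{sec:outer}, which has $2^{h+1}-1$ edges. Suppose
that $\cC$ has branchwidth at most $w$, as is the case when
$\kappa(\cC)\le w$, and that neither $O_h$ nor its dual is a minor of $\cC$.
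We prove that
$$
\tau(\cC)\le 12w^2(28h)^w+1 \quad\text{over any field (Theorem~\ref{thm:general}),}
$$
$$
\tau(\cC)\le 24w^2(56q^w)^w\,h+1 \quad\text{over $\F_q$ (Theorem~\ref{thm:finite}).}
$$
The first bound is proved for all matroids. In both bounds, the order of growth
in $h$ is optimal (Theorem~\ref{thm:lower} and Proposition~\ref{prop:pwO}).
For families of bounded treewidth over $\F_q$, this answers the question of
\cite{KT11}: trelliswidth is logarithmic in the blocklength $n$ precisely when
the codes contain some $O_h$, or its dual, of length $n^{\Omega(1)}$ as a
minor. With the grid theorem of Geelen, Gerards and Whittle \cite{GGW07}, we
also characterize the minor-closed families of bounded trelliswidth over
$\F_q$, with no assumption on treewidth (Corollary~\ref{cor:closed}).

The model for such results is the theorem of Robertson and Seymour \cite{RS83}
that graphs with an excluded forest minor have bounded pathwidth. Dang and
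Thomas \cite{DT17} and Huynh, Joret, Micek and Wood \cite{HJMW20} showed that a
2-connected graph of large pathwidth has any given outerplanar graph or any
given apex-forest as a minor. These two classes are planar duals of each other,
and they are the source of our obstructions; see also \cite{KTY14}. Groenland,
Joret, Nadara and Walczak \cite{GJNW23} bounded the pathwidth of a graph, up to
a constant factor, by its treewidth times the height of its largest complete
binary tree minor.

For dense graphs, Boja\'nczyk and Ohlmann \cite{BO25} found unavoidable induced
subgraphs in classes of bounded cliquewidth and unbounded linear cliquewidth.
The conjecture of Kant\'e and Kwon \cite{KK18}, that large linear rank-width
forces every tree as a vertex-minor, was proved very recently in \cite{VM26}.
These two results are close to the qualitative, binary case of ours, although
vertex-minors permit operations that are not available for codes. For general
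matroids, the nearest result is that of Gollin, Hendrey, Mayhew and Oum
\cite{GHMO21}: bounded branchwidth and large branch-depth force a large fan
minor. From their work and its predecessor \cite{KMOW21}, we take the idea of
repeatedly passing to a subset that has small connectivity but is still
complicated. We know of no earlier obstruction theorem for the pathwidth of
general matroids of bounded branchwidth, or of matroids over an arbitrary
finite field.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:strategy} sets
up the method. Arbitrary fields are treated in Section~\ref{sec:general}, and
finite fields in Section~\ref{sec:finite}. Two proofs are deferred to
appendices.

\section{Preliminaries and Notation}\label{sec:prelims}

We follow \cite{Oxl11} for matroid terminology. We write $X-Y$ for set
difference, and $X+e$ for $X\cup\{e\}$.

\subsection{Codes, matroids and widths}

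The matroid of a code is the column matroid of a generator matrix. Puncturing
is deletion, shortening is contraction, and the dual code has the dual matroid.
Cocircuits are the minimal supports of nonzero codewords, and circuits are
those of the dual code. For a matroid $M$ on $E$, with rank function $r$ and
dual rank function $r^*$, set
$$
\la(X)=r(X)+r(E-X)-r(E)=r(X)+r^*(X)-|X|.
$$
This function is symmetric and submodular. For a code, it is the dimension of
the minimal state space across the cut $(X,E-X)$.

The \emph{width} of an ordering of $E$ is the largest value of $\la$ on a
prefix, and the \emph{pathwidth} $\pw(M)$ is the least width of an ordering.
Given a cubic tree with leaf set $E$, each edge defines a cut $(X,E-X)$. The
\emph{branchwidth} $\sigma(M)$ is the minimum, over such trees, of the largest
value of $\la(X)$. (Matroid theorists usually add one to this number.) Both
parameters are invariant under duality, and do not increase on taking minors.
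If $M$ is the matroid of $\cC$, then \cite{For03,Kas08,Kas09a}
\begin{equation}\label{eq:widths}
\sigma(M)\le\kappa(\cC),\qquad \pw(M)\le\tau(\cC)\le\pw(M)+1 .
\end{equation}
We therefore work with $\sigma$ and $\pw$ from now on.

\subsection{Connectivity}

A set of elements is \emph{linked} if it lies in one connected component of the
matroid. A set that is linked in a minor of $M$ is linked in $M$. We need two
classical facts \cite[Section~4.3]{Oxl11}. Tutte's theorem says that if $M$ is
connected, then for each element $e$, either $M\del e$ or $M/e$ is connected.
The Brylawski-Seymour theorem says that if, in addition, $N$ is a connected
minor of $M$ with $e\notin E(N)$, then one of $M\del e$ and $M/e$ is connected
and has $N$ as a minor.

For disjoint sets $A,B$, let $\sqcap(A,B)=r(A)+r(B)-r(A\cup B)$, and define
$\sqcap^*$ likewise using $r^*$. Both are non-negative and non-decreasing in
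each argument, and their sum is $\la(A)+\la(B)-\la(A\cup B)$. The sets are
\emph{skew} if $\sqcap(A,B)=0$, \emph{coskew} if $\sqcap^*(A,B)=0$, and
\emph{detached} if they are both.

\begin{lemma}\label{lem:basic}
Let $N=M/C\del D$.
\begin{itemize}
\item[(a)] $\la_N(A\cap E(N))\le\la_M(A)$ for all $A\subseteq E(M)$.
\item[(b)] If $A\subseteq X\subseteq E(N)$, then
$\la_M(A)-\la_N(A)=\sqcap_M(A,C)+\sqcap^*_M(A,D)\le\la_M(X)$.
\item[(c)] If $A,B$ are detached in $M$ and $C\cup D\subseteq A$, then
$A\cap E(N)$ and $B$ are detached in $N$. Also, $N|B=M|B$, and $\la_N=\la_M$ on
subsets of $B$.
\item[(d)] If $U$ is a union of components of $M|X$, then
$\la_M(U)\le\la_M(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is standard. The equality in (b) is the sum of the identity
$r_M(A)-r_N(A)=\sqcap_M(A,C)$ and its dual. It shows that $\la_M-\la_N$ is
non-decreasing, which gives the inequality. For (c), use (b), the identity just
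mentioned, and
$\sqcap_N(A\cap E(N),B)=\sqcap_M(A-D,B)-\sqcap_M(C,B)$ together with its dual.
For (d), note that
$r(U)+r(E-U)\le r(U)+r(X-U)+r(E-X)=r(X)+r(E-X)$.
\end{proof}

\subsection{The outerplanar codes}\label{sec:outer}

Let $G_0$ be a single edge, whose ends are its terminals. To obtain $G_{h+1}$,
join two copies of $G_h$ in series, and add an edge between the two outer
terminals. These are the terminals of $G_{h+1}$, and the added edge is its
\emph{chord}. Let $O_h$ be the cycle matroid of $G_h$, which is the matroid of
its cut-set code over any field. We call a matroid or code \emph{$h$-free} if
it has no minor isomorphic to $O_h$ or $O_h^*$.

\begin{prop}\label{prop:pwO}
$\pw(O_h)\ge h/2$.
\end{prop}
\begin{proof}
In any matroid, submodularity of $r$ gives, for all sets $A,G$,
\begin{equation}\label{eq:split}
\la_M(A)\ge\la_{M|G}(A\cap G)+\la_{M/G}(A-G).
\end{equation}
The claim is clear for $h\le2$. Let $h\ge1$, and fix an ordering of
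$M=O_{h+2}$. Take three of the four copies $H_i$ of $G_h$ in $G_{h+2}$. For
each, choose a prefix $A_i$ with $\la_{M|H_i}(A_i\cap H_i)\ge\pw(O_h)\ge1$, and
number them so that $A_1\subseteq A_2\subseteq A_3$. Then $A_2$ contains an
element of $H_1$ and misses an element of $H_3$. As $M/H_2$ is connected,
(\ref{eq:split}) gives $\la_M(A_2)\ge\pw(O_h)+1$.
\end{proof}

A \emph{rooted matroid} is a connected matroid $R$ with at least two elements,
one of which is designated as the root. A \emph{rooted minor} is a minor that
is a rooted matroid with the same root. Call an element $t$ of a matroid $N$
\emph{proper} if it is neither a loop nor a coloop. For such $t$, let
$N[t\leftarrow R]$ be the 2-sum of $N$ and $R$ along $t$ and the root. We say
that $R$ is \emph{substituted} for $t$. For graphs, this replaces the edge $t$
by a two-terminal network.

We use the standard properties of 2-sums \cite[Section~7.1]{Oxl11}.
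Substitution is associative and commutes with duality, and $N$ and $R$ are
isomorphic to minors of $N[t\leftarrow R]$. It commutes with deletions and
contractions in $N$ that leave $t$ proper, and with taking rooted minors of
$R$.

Let $\hO_h$ be the rooted matroid obtained from $G_h$ by adding a root edge
between the terminals. Thus, $\hO_1$ consists of a triangle $\{t_1,t_2,f\}$ and
a root parallel to $f$. Define
$$
R_1\wedge R_2=\hO_1[t_1\leftarrow R_1][t_2\leftarrow R_2],\qquad
R_1\vee R_2=\hO_1^*[t_1\leftarrow R_1][t_2\leftarrow R_2].
$$
Let $\cR_0$ consist of the copies of $\hO_0$, whose non-root element we call a
\emph{leaf}. Let $\cR_{m+1}$ consist of all $R_1\wedge R_2$ and $R_1\vee R_2$
with $R_1,R_2\in\cR_m$, the leaves being those of $R_1$ and $R_2$. Note that
$\hO_{h+1}=\hO_h\wedge\hO_h$.

\begin{lemma}\label{lem:ramsey}
Each $R\in\cR_{2h-1}$ has a rooted minor isomorphic to $\hO_h$ or $\hO_h^*$
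whose leaves are leaves of $R$.
\end{lemma}
\begin{proof}
We show by induction on $m$ that if $i+j\le m+1$, then $R\in\cR_m$ has $\hO_i$
or $\hO_j^*$ as such a minor. If $i=0$ or $j=0$, this follows from
connectedness, and this covers $m=0$. Otherwise, by duality, let
$R=R_1\wedge R_2$. If $R_1$ or $R_2$ contains $\hO_j^*$, then so does $R$. If
not, both contain $\hO_{i-1}$, and $R$ contains $\hO_i$.
\end{proof}

\section{The Proof Strategy}\label{sec:strategy}

By Lemma~\ref{lem:ramsey}, it is enough to find a member of $\cR_m$ as a minor.
We build one from the leaves upward. Once a partial structure is attached to
the rest of the matroid by a 2-sum, it behaves like a single element. So we
collapse it to a single element, and remember how to undo the collapse.

A \emph{plan} for a matroid $N$ is a pair $P=(C,D)$ of disjoint sets, with $C$
independent and $D$ coindependent. We write $N\circ P=N/C\del D$, and say that
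$P$ is \emph{within} $X$ if $C\cup D\subseteq X$. Unions and inclusions of
plans are taken componentwise. Every minor of $N$ is given by a plan
\cite[Lemma~3.3.2]{Oxl11}. A plan for a minor of $N$ is a plan for $N$, and so
is the union of a plan $P$ for $N$ with a plan for $N\circ P$.

Let $t$ be a proper element of $N\circ P$. Let $R$ be a rooted matroid whose
non-root elements are $t$ and some of the elements removed by $P$. Write $P-R$
for the plan $P$ with the elements of $R$ left out. We say that $t$
\emph{hides $R$ in $N$ after $P$} if
$$
N\circ(P-R)=(N\circ P)[t\leftarrow R].
$$
In that case, $t$ also hides $R$ after every plan $P'\supseteq P$ that leaves
$t$ proper. The next two lemmas, and their duals, merge two such elements while
preserving a link to a prescribed element $u$.

\begin{lemma}\label{lem:pair}
Let $K$ be a circuit of $N$, let $u\notin K$, and suppose that $K+u$ is linked.
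\begin{itemize}
\item[(a)] For each $t\in K$, there is an $f\in K-t$ such that $\{t,f,u\}$ is
linked in $N/(K-\{t,f\})$.
\item[(b)] If $\{t_1,t_2\}\subseteq K$ is a cocircuit, then there is an
$f\in K-\{t_1,t_2\}$ such that $F=(K-\{t_1,f\},\{f\})$ is a plan, and $t_1$ is
linked to $u$ in $N\circ F$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a circuit $K'$ that contains $u$ and meets $K$. Let
$C\subseteq K'-K-u$ be minimal such that $C\cup K$ spans $u$. By minimality,
$C$ is skew to $K$. As $K'-K$ is independent, $C$ does not span $u$. So, in
$N/C$, the set $K$ is a circuit, and $u$ is a non-loop spanned by the
independent set $K-t$. Let $f\ne u$ lie in the unique circuit of $(K-t)+u$.
After contracting $C$ and $K-\{t,f\}$, the elements $t,f,u$ are parallel.

(b) We have $K\ne\{t_1,t_2\}$, since otherwise $\la(K)=0$. Every circuit
through $t_1$ contains $t_2$, so $t_1$ is linked to $u$ in $N/t_2$. Apply (a)
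to the circuit $K-t_2$ of $N/t_2$, with $t=t_1$. The resulting element $f$
becomes parallel to $t_1$, so its deletion preserves the link.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $P$ be a plan for $N$. Suppose that $N\circ P$ has a cocircuit
$\{t_1,t_2\}$ and a circuit $K$ containing distinct elements $t_1,t_2,f$.
Suppose that $t_i$ hides $R_i$ after a plan $Q_i\subseteq P$ $(i=1,2)$, and
that $Q_1$ removes no element of $R_2$. Let
$P^+=P\cup(K-\{t_1,f\},\{f\})$. If $t_1$ is proper in $N\circ P^+$, then it
hides $R_1\wedge R_2$ after $P^+$.
\end{lemma}
\begin{proof}
Let $P'$ be $P^+$ with $t_2$ and $f$ left out. Then $N\circ P'$ arises from
$N\circ P^+$ by adding $f$ in parallel with $t_1$, and then $t_2$ in series
with $t_1$. That is, $N\circ P'=(N\circ P^+)[t_1\leftarrow\hO_1]$. Passing to
$P'-R_2$ substitutes $R_2$ for $t_2$. This plan still contains $Q_1$, so
leaving out $R_1$ as well substitutes $R_1$ for $t_1$.
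\end{proof}

We next need places in which to carry out these operations. Until the end of
Section~\ref{sec:finite}, fix a matroid $M$ with $\sigma(M)\le w$, where
$w\ge1$, and set
$$
d=12w^2 .
$$
For an integer $a\ge1$, an \emph{$a$-block} is a set $X\subseteq E(M)$ with
$\la_M(X)\le w$ and $\pw(M|X)\ge a$. Blocks are always defined with respect to
$M$, even when we are working in a minor. The bound on branchwidth enters only
through the following lemma.

\begin{lemma}\label{lem:blocks}
Let $N$ be a minor of $M$, and let $X\subseteq E(N)$ be an $(a+d)$-block, where
$a\ge1$.
\begin{itemize}
\item[(a)] Let $\emptyset=A_0\subseteq\cdots\subseteq A_s\subseteq E(N)$, with
$X\subseteq A_s$ and $\la_N(A_i)\le w(w+1)$ for all $i$. Then some set
$X\cap(A_i-A_{i-1})$ contains $w+1$ disjoint $a$-blocks.
\item[(b)] Some component of $N|X$ contains $w+1$ disjoint $a$-blocks.
\end{itemize}
\end{lemma}
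\begin{proof}
See Appendix~A.
\end{proof}

Disjoint blocks can still interfere with one another. For instance, they may
all span one common point, which a contraction in any of them could destroy.
We remove such interference in advance.

A \emph{scale} is a sequence of integers $1\le a_0<\cdots<a_L$ with all gaps at
least $d$. Given a scale, a block of \emph{level} $i$ is an $a_i$-block. A
minor $N$ of $M$ is \emph{local on} $X_0\subseteq E(N)$ if, for $0\le i<L$,
every block $X\subseteq X_0$ of level $i+1$ contains a block $Y$ of level $i$
that is detached in $N$ from $E(N)-X$. The last condition says that
$\la_N(Y)+\la_N(X)=\la_N(X-Y)$. Hence, locality depends only on the values of
$\la_N$ on subsets of $X_0$.

\begin{prop}\label{prop:local}
Let $a,L\ge1$, let $N_0$ be a minor of $M$, and let $X_0\subseteq E(N_0)$ be an
$(a+d(2L)^w)$-block. Then there are a scale $a_0<\cdots<a_L$ with $a_0\ge a$, a
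minor $N$ of $N_0$, and a block $X\subseteq X_0\cap E(N)$ of level $L$, such
that $N$ is local on $X$.
\end{prop}
\begin{proof}
At stage $j$, we have a minor $N_j$ of $N_0$, an integer $b_j\ge a$, and a
$(b_j+d(2L)^{w-j})$-block $X_j\subseteq X_0\cap E(N_j)$, such that
\begin{equation}\label{eq:thin}
\la_{N_j}(Y)\le w-j\quad\text{for every $b_j$-block }Y\subseteq X_j .
\end{equation}
This holds for $j=0$, with $b_0=a$. It cannot hold for $j=w$, because
Lemma~\ref{lem:blocks}(b) gives two disjoint $b_w$-blocks of $X_w$ in one
component of $N_w$, and each has $\la_{N_w}\ge1$.

Let $j<w$ and $g=d(2L)^{w-j-1}$. Suppose that, for $0\le i<2L$, every
$(b_j+(i+1)g)$-block $X\subseteq X_j$ contains a $(b_j+ig)$-block that is skew
to $E(N_j)-X$ in $N_j$, and also one that is coskew to it. Using these two
properties in succession shows that $N_j$ is local on $X_j$ for the scale
$a_i=b_j+2ig$, and we are done.

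Otherwise, take $i$ and $X$ for which one of the properties fails. Set
$X_{j+1}=X$ and $b_{j+1}=b_j+ig$. Obtain $N_{j+1}$ by contracting $E(N_j)-X$ if
the skew property fails, and by deleting it otherwise. By
Lemma~\ref{lem:basic}(b), this lowers $\la(Y)$ for every $b_{j+1}$-block
$Y\subseteq X$. So, (\ref{eq:thin}) holds at stage $j+1$. Since stage $w$ is
never reached, the first alternative must eventually occur.
\end{proof}

\section{Codes over Arbitrary Fields}\label{sec:general}

Our first main result requires no representation.

\begin{theorem}\label{thm:general}
Let $h,w\ge1$. Every $h$-free matroid $M$ with $\sigma(M)\le w$ satisfies
$$
\pw(M)\le 12w^2(28h)^w .
$$
\end{theorem}

One difficulty remains. Operations in one block may cut the links to structures
built earlier in other blocks. This does happen when the blocks are strung
along a path. The next lemma shows that large pathwidth always provides a block
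where it cannot happen. Fix a scale $a_0<\cdots<a_L$.

\begin{lemma}\label{lem:avoid}
Let the minor $N$ of $M$ be local on a block $X$ of level $i+4$. Let
$Z\subseteq E(N)-X$, with $1\le|Z|\le w+2$, and suppose that $X\cup Z$ is
linked in $N$. Then $X$ contains a block $Y$ of level $i$, detached from
$E(N)-X$, such that $Z$ is linked in $N\circ P$ for every plan $P$ within $Y$.
\end{lemma}
\begin{proof}
We may assume that $N$ is connected. Write $E=E(N)$, and compute all ranks in
$N$. It suffices to find a block $Y'\subseteq X$ of level $i+1$ such that $Z$
is linked in $N\del Y'$. Indeed, locality then gives a block $Y\subseteq Y'$ of
level $i$ detached from $E-Y'$. By Lemma~\ref{lem:basic}(c), plans within $Y$
do not change the restriction to $E-Y'$.

Call $W\subseteq X$ a \emph{core} if $N|W$ is connected, $\la_N(W)\le w$, and
$W$ contains a block of level $i+1$. Locality, followed by
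Lemmas~\ref{lem:blocks}(b) and \ref{lem:basic}(d), shows that
\begin{equation}\label{eq:core}
\text{each block $X'\subseteq X$ of level $i+3$ contains a core detached from
$E-X'$.}
\end{equation}
Take a largest family $W_1,\ldots,W_s$ of pairwise disjoint, pairwise detached
cores. Fix $u\in Z$. Let $U_j$ be the component of $N\del W_j$ containing $u$,
and set $F_j=E-U_j$. By Lemma~\ref{lem:basic}(d), $\la_N(F_j)\le w$. If some
$U_j$ contains $Z$, we are done. So, suppose that every $F_j$ meets $Z-u$.

We claim that, for $j\ne l$,
\begin{equation}\label{eq:laminar}
F_j\cap F_l=\emptyset,\quad\text{or}\quad F_j\subseteq F_l-W_l,
\quad\text{or}\quad F_l\subseteq F_j-W_j .
\end{equation}
Write $W=W_j$ and $W'=W_l$. Let $A$ be the component of $N\del W$ containing
$W'$, and $A'$ the component of $N\del W'$ containing $W$. Set $B=E-W-A$,
$B'=E-W'-A'$ and $S=B\cap B'$. Since $B\subseteq E-W'$, the set $S$ is a union
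of components of $N|B$, and hence of $N\del W$. Likewise, it is a union of
components of $N\del W'$ and of $N\del(W\cup W')$. As $W$ and $W'$ are coskew,
\begin{align*}
r(E)&=r(E-W)+r(E-W')-r(E-W-W')\\
&=r(S)+r(E-W-S)+r(E-W'-S)-r(E-W-W'-S)\\
&\ge r(S)+r(E-S).
\end{align*}
Since $N$ is connected, $S=\emptyset$. In particular, $u\in A\cup A'$. If
$u\in A\cap A'$, then $F_j=W\cup B$ and $F_l=W'\cup B'$ are disjoint. If
$u\in A'-A$, then $F_l=W'\cup B'\subseteq A\subseteq F_j-W$. The remaining case
is symmetric, and (\ref{eq:laminar}) follows.

Number the cores so that $|F_1|\le\cdots\le|F_s|$. Put
$A_j=F_1\cup\cdots\cup F_j$ for $0\le j\le s$, and $A_{s+1}=E$. By
(\ref{eq:laminar}), $W_j\subseteq A_j-A_{j-1}$. Moreover, for $j\le s$, the set
$A_j$ is a disjoint union of some of the sets $F_l$. Each of these meets $Z-u$,
so there are at most $w+1$ of them, and $\la_N(A_j)\le w(w+1)$.

By Lemma~\ref{lem:blocks}(a), some $X\cap(A_j-A_{j-1})$ contains two disjoint
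blocks of level $i+3$. They meet no $W_l$ with $l\ne j$. Take a core in each,
as in (\ref{eq:core}), and add these two cores to the family, discarding $W_j$
if $j\le s$. This contradicts the maximality of $s$.
\end{proof}

We can now build members of $\cR_m$. For later use, we allow the leaves to be
prepared beforehand. A set $\cS$ of pairs $(Q,x)$ is \emph{$a$-ample} if it has
the following property. Whenever $N$ is a minor of $M$, $Y\subseteq E(N)$ is an
$a$-block, $u\in E(N)-Y$, and $Y+u$ is linked in $N$, there is a pair
$(Q,x)\in\cS$ such that $Q$ is a plan for $N$ within $Y$, and $x\in Y$ is
linked to $u$ in $N\circ Q$. The set of all pairs with $Q$ the empty plan is
$1$-ample.

\begin{prop}\label{prop:build}
Let $\cS$ be $a_0$-ample, and let $7m\le L$. Let the minor $N$ of $M$ be local
on a block $X$ of level $7m$. Let $u\in E(N)-X$, with $X+u$ linked in $N$. Then
there are a plan $P$ for $N$ within $X$, an element $t\in X$, and an
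$R\in\cR_m$ such that:
\begin{itemize}
\item[(a)] $t$ is linked to $u$ in $N\circ P$, and hides $R$ in $N$ after $P$;
\item[(b)] each leaf $x$ of $R$ belongs to a pair $(Q_x,x)\in\cS$ with
$Q_x\subseteq P-R$, and the plans $Q_x$ are pairwise disjoint.
\end{itemize}
\end{prop}
\begin{proof}
For $m=0$, this is the definition of ampleness. Assume the result for $m$, and
let $X$ have level $7m+7$. Choose a block $X_1\subseteq X$ of level $7m+6$ that
is detached from $E(N)-X$.

\medskip
\noindent\underline{Step 1: producing $w+1$ elements.}
By Lemma~\ref{lem:blocks}(b), $X_1$ contains disjoint blocks $V_0,\ldots,V_w$
of level $7m+5$. By the same lemma, some component of $N|V_j$ contains a block
$V_j'$ of level $7m+4$ and an element $z_j\notin V_j'$.

For $j=0,\ldots,w$ in turn, we construct a plan $P_j$ within $V_j'$ and an
element $t_j\in V_j'$. Let $N_j=N\circ(P_0\cup\cdots\cup P_{j-1})$. We maintain
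two properties:
\begin{itemize}
\item[(i)] $Z_j=\{u,t_0,\ldots,t_{j-1},z_j,\ldots,z_w\}$ is linked in $N_j$;
\item[(ii)] for $l\ge j$, we have $N_j|V_l=N|V_l$, and $\la_{N_j}=\la_N$ on
subsets of $V_l$.
\end{itemize}
They hold for $j=0$. They imply that $V_j'\cup Z_j$ is linked in $N_j$, and
that $N_j$ is local on $V_j'$. Apply Lemma~\ref{lem:avoid} to $N_j,V_j',Z_j$ to
obtain a block $Y_j$ of level $7m$. Then apply the induction hypothesis to
$N_j,Y_j,u$ to obtain $P_j$, $t_j$ and $R_j\in\cR_m$. The choice of $Y_j$
preserves (i). It also preserves (ii), by Lemma~\ref{lem:basic}(c), since $Y_j$
is detached from $E(N_j)-V_j'$.

At the end, $T=\{t_0,\ldots,t_w\}$ is linked to $u$, and each $t_j$ hides $R_j$
in $N$ after $P_0\cup\cdots\cup P_j$.

\medskip
\noindent\underline{Step 2: pairing two of them.}
Extend the plan to remove all remaining elements of $X_1-T$, keeping $T+u$
linked. For elements in the component of $u$, this is possible by Tutte's
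theorem. In other components, delete loops and contract non-loops, one at a
time. By Lemma~\ref{lem:basic}(a), we now have
$$
r(T)+r^*(T)-|T|=\la(T)\le w<|T| .
$$
So $T$ contains a circuit or a cocircuit. The two cases are dual, and we treat
that of a cocircuit. By the dual of Lemma~\ref{lem:pair}(a), we can delete all
but two of its elements, so as to leave a cocircuit $\{t_j,t_l\}$, $j<l$, that
is linked to $u$. Call the resulting matroid $N'$.

\medskip
\noindent\underline{Step 3: merging the pair.}
All operations so far were within $X_1$. By Lemma~\ref{lem:basic}(c), $\{t_j\}$
is coskew to $E(N)-X$ in $N'$. As $t_j$ is not a coloop, it is not in the
coclosure of $E(N)-X$. Equivalently, it lies in a circuit $K\subseteq X$ of
$N'$. This circuit must also contain $t_l$. Extend the plan as in
Lemma~\ref{lem:pair}(b). Then $t_j$ remains linked to $u$, and by
Lemma~\ref{lem:grow}, it hides $R=R_j\wedge R_l\in\cR_{m+1}$.

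This proves (a). Property (b) is inherited from $R_j$ and $R_l$, which were
built in disjoint blocks. The one additional non-root element of $R$ belongs to
$N'$, so it lies in none of the plans $Q_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $\pw(M)>d(28h)^w$. Apply Proposition~\ref{prop:local} with
$N_0=M$, $X_0=E(M)$, $a=1$ and $L=14h$. By Lemma~\ref{lem:blocks}(b), the
resulting block contains two disjoint blocks of level $L-1\ge7(2h-1)$ whose
union is linked in the resulting minor. Apply Proposition~\ref{prop:build} to
one of them, with $u$ in the other, $m=2h-1$, and empty plans at the leaves. We
find that $M$ has a minor in $\cR_{2h-1}$. By Lemma~\ref{lem:ramsey}, $M$ is
not $h$-free.
\end{proof}

The exponent $w$ in Theorem~\ref{thm:general} arises in
Proposition~\ref{prop:local}. It cannot be lowered, even for codes.

\begin{theorem}\label{thm:lower}
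For all $w,\ell\ge1$, there is a $(4w\ell+1)$-free matroid of branchwidth at
most $w$ and pathwidth at least $\ell^w/2$ that is representable over every
sufficiently large field.
\end{theorem}
\begin{proof}
See Appendix~B.
\end{proof}

\section{Codes over a Fixed Finite Field}\label{sec:finite}

The codes of Theorem~\ref{thm:lower} use fields that grow with $\ell$. Over a
fixed field, the behaviour is different.

\begin{theorem}\label{thm:finite}
Let $h,w\ge1$. Every $h$-free $\F_q$-representable matroid $M$ with
$\sigma(M)\le w$ satisfies
$$
\pw(M)\le 24w^2(56q^w)^w\,h .
$$
\end{theorem}

The idea is to invoke Proposition~\ref{prop:local} afresh for each step from
$\cR_m$ to $\cR_{m+1}$, with a value of $L$ that does not depend on $m$. The
circuits and cocircuits found in the resulting minor need not be circuits and
cocircuits of $M$. The pigeonhole principle will supply some that are. We must
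also deal with the loss of the element $u$ in passing to that minor, and we do
this first.

\begin{lemma}\label{lem:reroot}
Let $a\ge1$ and $L\ge2$. Let $N$ be a minor of $M$, let $X\subseteq E(N)$ be an
$(a+d(2L)^w)$-block, and let $u\in E(N)-X$, with $X+u$ linked in $N$. Then
there are a scale $a_0<\cdots<a_L$ with $a_0\ge a$, a minor $N_1$ of $N$, a
block $Y\subseteq X\cap E(N_1)$ of level $L-2$, and an element
$u_1\in E(N_1)-Y$, such that:
\begin{itemize}
\item[(a)] $N_1$ is local on $Y$, and $Y+u_1$ is linked in $N_1$;
\item[(b)] $\{u_1,u\}$ is linked in $N\circ P$ for every plan $P$ for $N_1$
within $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:local} to $N|X$. By Lemma~\ref{lem:blocks}(b), a
component $N'$ of the resulting minor contains two disjoint blocks of level
$L-1$ on which it is local. Let $Y_0$ be one of them. In the other, choose a
block $Y_1$ of level $L-2$ that is detached from $Y_0$ in $N'$.

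Repeated use of the Brylawski-Seymour theorem gives a connected minor $N^+$ of
$N$, on the set $E(N')+u$, such that $N'=N^+/u$ or $N'=N^+\del u$. We treat the
first possibility, the second being dual.

\medskip
\noindent\underline{Case 1: $Y_0$ does not span $u$ in $N^+$.}
By Lemma~\ref{lem:basic}(b), $\la_{N^+}=\la_{N'}$ on subsets of $Y_0$. So,
$N^+$ is local on $Y_0$, and we take $(N_1,Y,u_1)=(N^+,Y_0,u)$.

\medskip
\noindent\underline{Case 2: $N^+$ has a circuit $K$ with
$u\in K\subseteq Y_0+u$.}
Take $N_1=N'$, $Y=Y_1$ and any $u_1\in K-u$. Let $P=(C,D)$ be a plan for $N'$
within $Y_1$. Then $C$ is independent and skew to $Y_0$ in $N'$, so it is
independent in $N^+/(Y_0+u)$. Hence, $K$ is still a circuit of $N^+\circ P$,
which is a minor of $N\circ P$.
\end{proof}

Fix a code $\cC$ over $\F_q$ with matroid $M$, and set
$$
s=q^w,\qquad L=28s,\qquad c=d(2L)^w .
$$
Let $\cS_m$ be the set of pairs $(Q,x)$ such that $x$ hides a member of $\cR_m$
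after $Q$, \emph{in the matroid $M$ itself}.

\begin{prop}\label{prop:ample}
For every $m\ge0$, the set $\cS_m$ is $(1+cm)$-ample.
\end{prop}
\begin{proof}
For $m=0$, use the empty plan. Assume the result for $m$. Let $N$ be a minor of
$M$, let $X\subseteq E(N)$ be a $(1+c(m+1))$-block, and let $u\notin X$, with
$X+u$ linked in $N$. Take $N_1,Y,u_1$ from Lemma~\ref{lem:reroot}, with
$a=1+cm$.

Since $7(4s-1)\le L-2$, we may apply Proposition~\ref{prop:build} to
$N_1,Y,u_1$ and $\cS_m$, obtaining $P$, $t$ and $R\in\cR_{4s-1}$. By
Lemma~\ref{lem:ramsey}, $R$ has $\hO_{2s}$ or $\hO_{2s}^*$ as a rooted minor,
with leaves among those of $R$. We treat $\hO_{2s}$; the other case is dual.

In $G_{2s}$, take nested subgraphs
$G_{2s}=H_0\supset H_1\supset\cdots\supset H_s$, where $H_i$ is one of the two
copies of $G_{2s-i}$ from which $H_{i-1}$ is built. Let $e_i$ be the chord of
$H_i$. For $1\le i\le s$, let $\Pi_i$ be the path formed by the leaf edges of
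the other copy, so that $|\Pi_i|\ge2^s>s$. Delete from $\hO_{2s}$ all chords,
at every depth, other than $e_0,\ldots,e_s$. In the resulting rooted matroid
$\Gamma$, any two elements of one path $\Pi_i$ form a cocircuit, and the sets
$$
K_{ij}=\{e_i,e_j\}\cup\Pi_{i+1}\cup\cdots\cup\Pi_j\qquad(0\le i<j\le s)
$$
are circuits. Extend $P-R$ to a plan $P_2$ for $N_1$ within $Y$ such that
$$
N_2:=N_1\circ P_2=(N_1\circ P)[t\leftarrow\Gamma].
$$
Let $G$ be the set of non-root elements of $\Gamma$. Then $G+u_1$ is linked in
$N_2$, and the circuits and cocircuits just listed are also those of $N_2$.

Put $M_2=M\circ P_2$, so that $N_2$ is a minor of $M_2$. Let $\cC'$ be the code
for $M_2$ obtained from $\cC$ by puncturing and shortening, and let $\cC''$ be
the code for $N_2$ obtained in this way from $\cC'$. The words of $\cC'$
supported in $G$ form a subspace $U$ of the words of $\cC''$ supported in $G$.
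The dual codes similarly give a subspace $U^*$. The codimensions of $U$ and
$U^*$ are $r^*_{M_2}(G)-r^*_{N_2}(G)$ and $r_{M_2}(G)-r_{N_2}(G)$. By
Lemma~\ref{lem:basic}(a) and (b), their sum is
$$
\la_{M_2}(G)-\la_{N_2}(G)\le\la_{M_2}(Y\cap E(M_2))\le\la_M(Y)\le w .
$$
So, each of $U$ and $U^*$ has at most $s$ cosets.

For $1\le i\le s$, take a word $v_i$ of $(\cC'')^\perp$ with support
$K_{i-1,i}$. Scale these words so that $v_i$ and $v_{i+1}$ cancel at $e_i$. Two
of the $s+1$ partial sums $0,v_1,v_1+v_2,\ldots$ agree modulo $U^*$. Their
difference has support $K=K_{ij}$ for some $i<j$, so $K$ is dependent in $M_2$.
Its proper subsets are independent in $N_2$, and hence in $M_2$. Thus, $K$ is a
circuit of both matroids.

Next, fix $x_0\in\Pi_j$. For $x\in\Pi_j-x_0$, let $y_x$ be the word of $\cC''$
with support $\{x_0,x\}$ and entry $1$ at $x_0$. Put $y_{x_0}=0$. As
$|\Pi_j|>s$, two of these words, say $y_{t_1}$ and $y_{t_2}$, agree modulo $U$.
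Their difference has support $\{t_1,t_2\}\subseteq K$. As before, this set is a
cocircuit of both $N_2$ and $M_2$.

Apply Lemma~\ref{lem:pair}(b) to $K$, $\{t_1,t_2\}$ and $u_1$ in $N_2$, and let
$P^+=P_2\cup F$. This is a plan for $N_1$, and hence for $N$, within $Y$. The
element $t_1$ is linked to $u_1$ in $N_1\circ P^+$. By
Lemma~\ref{lem:reroot}(b), it is therefore linked to $u$ in $N\circ P^+$. In
particular, it is proper in $M\circ P^+$.

Finally, $t_1$ and $t_2$ are leaves of $R$. By
Proposition~\ref{prop:build}(b), they hide members of $\cR_m$ in $M$ after
disjoint plans contained in $P_2$. Lemma~\ref{lem:grow}, applied in $M$, now
gives $(P^+,t_1)\in\cS_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The asserted bound is $2ch$. If $\pw(M)>2ch$, then $\pw(M)\ge1+c(2h-1)+d$. By
Lemma~\ref{lem:blocks}(b), some component of $M$ contains two disjoint
$(1+c(2h-1))$-blocks. Apply Proposition~\ref{prop:ample} to one of them, with
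$N=M$ and $u$ in the other. Then $M$ has a minor in $\cR_{2h-1}$, and is not
$h$-free.
\end{proof}

For a code $\cC$, let $h(\cC)$ be the largest $h$ for which $\cC$ is not
$h$-free. Theorem~\ref{thm:finite}, Proposition~\ref{prop:pwO} and
(\ref{eq:widths}) together determine trelliswidth up to a constant factor.

\begin{cor}\label{cor:ratio}
If $\cC$ is a code over $\F_q$ with $\kappa(\cC)\le w$, where $w\ge1$, then
$$
\tfrac12\,h(\cC)\ \le\ \tau(\cC)\ \le\ 24w^2(56q^w)^w\,(h(\cC)+1)+1 .
$$
\end{cor}

\begin{cor}\label{cor:closed}
A minor-closed family of codes over $\F_q$ has bounded trelliswidth if and only
if there is an $h$ such that all its members are $h$-free.
\end{cor}
\begin{proof}
Necessity follows from Proposition~\ref{prop:pwO}. For sufficiency, we use the
theorem of \cite{GGW07}: for each planar graph $G$ and each $q$, the
$\F_q$-representable matroids with no minor isomorphic to the cycle matroid of
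$G$ have bounded branchwidth. Apply this with $G=G_h$, and then apply
Theorem~\ref{thm:finite}.
\end{proof}

\section{Concluding Remarks}

Among $h$-free codes of branchwidth at most a fixed $w$, the largest possible
trelliswidth has order $h^w$ when the field is unrestricted, and order $h$ when
the field is fixed and finite. Some restriction on the field or the branchwidth
is needed for any bound to exist. MDS codes have only uniform matroids as
minors, so they are $2$-free, and yet their treewidth and trelliswidth are
unbounded \cite{KT11}.

The constant in Theorem~\ref{thm:finite} grows quickly with $w$. For codes
whose treewidth is a power of the blocklength, our results consequently do not
improve on the logarithmic bound for $\tau/\kappa$ in \cite{Kas09b}. The result
of \cite{GJNW23} for graphs suggests asking whether, over a fixed finite field,
the constant can be made polynomial, or even linear, in $w$. A linear
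dependence would bound $\tau(\cC)/\kappa(\cC)$ by a constant multiple of
$h(\cC)+1$ for every code over that field.

\section*{Appendix A: Proof of Lemma~\ref{lem:blocks}}

Write $p(X)=\pw(M|X)$, which is non-decreasing in $X$. We first show that if
$\emptyset=B_0\subseteq\cdots\subseteq B_s=X$, and $\la_{M|X}(B_i)\le b$ for
all $i$, then
\begin{equation}\label{eq:chain}
p(X)\le 2b+\max_i\,p(B_i-B_{i-1}).
\end{equation}
Concatenate optimal orderings of the differences. A prefix has the form
$B_{i-1}\cup S$, where $S$ is a prefix of the ordering of $D=B_i-B_{i-1}$. By
subadditivity of rank,
$$
\la_{M|X}(B_{i-1}\cup S)\le\la_{M|D}(S)
+\bigl[r(B_{i-1})+r(D)+r(X-B_i)-r(X)\bigr].
$$
The bracketed term equals $\sqcap(B_{i-1},D)+\la_{M|X}(B_i)$, which is at most
$2b$. This proves (\ref{eq:chain}).

Now consider part (a). Lemma~\ref{lem:basic}(a) and (b), applied to the minor
$N|X$, give
$$
\la_M(X\cap A_i)\le\la_N(A_i)+\la_M(X)\le w(w+2)\le3w^2 .
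$$
By (\ref{eq:chain}), some $D=X\cap(A_i-A_{i-1})$ has $p(D)\ge a+6w^2$. By
symmetry and submodularity, $\la_M(D)\le6w^2$.

Take a cubic tree witnessing $\sigma(M)\le w$, and root it at a new node that
subdivides an edge. Let $\cB$ be the family of the sets of leaves below the
nodes. Each member of $\cB$ has $\la_M\le w$, and each non-singleton member is
the disjoint union of its two children.

We claim that if $B\in\cB$ and $p(B\cap D)\ge b+2w$, with $b\ge1$, then $B$
contains two disjoint members $B'$ of $\cB$ with $p(B'\cap D)\ge b$. If not,
the members with this property form a descending path starting at $B$. Its last
member is not a singleton. Extend the path by a child of that member, and then
by $\emptyset$. Each difference $B'$ of consecutive sets is a member of $\cB$
with $p(B'\cap D)<b$. So, (\ref{eq:chain}) gives $p(B\cap D)<b+2w$, which is a
contradiction.

Applying the claim for $3w$ rounds, starting from $E(M)$, we obtain $8^w$
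disjoint sets $B\in\cB$ with $p(B\cap D)\ge a$. Let $B_1,\ldots,B_j$ be those
among them for which $\la_M(B\cap D)>w$, and put
$D_i=D\cup B_1\cup\cdots\cup B_i$. Since $D_{i-1}\cap B_i=D\cap B_i$,
submodularity gives
$$
\la_M(D_i)\le\la_M(D_{i-1})+\la_M(B_i)-\la_M(D\cap B_i)\le\la_M(D_{i-1})-1 .
$$
Hence, $j\le\la_M(D)\le6w^2$. At least $8^w-6w^2\ge w+1$ of the sets $B\cap D$
are therefore $a$-blocks, which proves (a).

For (b), let $A_i$ be the union of the first $i$ components of $N|X$. Then
$\la_N(A_i)\le\la_N(X)\le w$ by Lemma~\ref{lem:basic}, so (a) applies. \qed

\section*{Appendix B: Proof of Theorem~\ref{thm:lower}}

For a matroid $T$, let $T^+$ be its free extension by a new element $z$. If $T$
is rooted, we make $z$ the root of $T^+$, keep the old root as an ordinary
element, and keep the same leaves. For a rooted matroid $R$ with leaves, let
$R^{(1)}=R$, and obtain $R^{(i+1)}$ by substituting a copy of $R^{(i)}$ for
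every leaf of $R$. Its leaves are those of the substituted copies. Define
$$
T_1=\hO_1^{(\ell)}=\hO_\ell,\qquad T_{j+1}=(T_j^+)^{(\ell)} .
$$
We show that $T_w$ has the required properties. Representability over all
sufficiently large fields is preserved by free extensions and by 2-sums. We
have $\sigma(\hO_1)=1$. A single-element extension increases $\sigma$ by at
most one, and the branchwidth of a 2-sum is at most the larger of those of its
parts. So, $\sigma(T_w)\le w$.

\medskip
\noindent\underline{The pathwidth is large.}
Repeat the construction with each new root placed in parallel with the old
root, instead of freely, and call the result $T_w'$. The bases of
$N[t\leftarrow R]$, where $R$ has root $z$, are the sets $(B\cup B')-\{t,z\}$,
where $B$ and $B'$ are bases of $N$ and $R$, and exactly one of $t\in B$ and
$z\in B'$ holds. By induction, every basis of $T_w'$ is therefore a basis of
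$T_w$, and so $\la_{T_w'}\le\la_{T_w}$. Deleting the old roots from $T_w'$
leaves $\hO_{\ell^w}$. By Proposition~\ref{prop:pwO},
$\pw(T_w)\ge\pw(T_w')\ge\ell^w/2$.

\medskip
\noindent\underline{Binary minors have small pathwidth.}
Let $b(T)$ be the largest pathwidth of a binary minor of $T$. For rooted $R$,
let $\beta(R)$ be the least number such that every binary rooted minor of $R$
has an ordering of at most that width in which the root comes last. We claim
that, for rooted $T$,
\begin{equation}\label{eq:free}
\beta(T^+)\le2,\qquad b(T^+)\le\max\{b(T),2\}.
\end{equation}
Every minor of $T^+$ is $S$, or $S$ with a coloop $z$ added, or $S^+$, or
$S^+/z$, for some minor $S$ of $T$. The first two kinds have the pathwidth of
$S$, and only the third kind can be a rooted minor.

Suppose first that $S$ has no circuit with three or more elements. Listing its
parallel classes consecutively gives an ordering of width at most one.
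Appending $z$ gives an ordering of $S^+$ of width at most two, and so
$\pw(S^+/z)\le2$ as well. Suppose instead that $S$ has such a circuit. Then
$S^+$ has a $U_{2,4}$ minor, and is not binary. If $r(S)\ge3$, then $S$ has a
contraction of rank three with four distinct points, so $S^+/z$ is not binary
either. If $r(S)\le2$, then $S^+/z$ has rank at most one, and pathwidth at most
one. This proves (\ref{eq:free}).

Now consider a connected binary minor $H$ of $R^{(i+1)}$. Either $H$ is a minor
of a single copy of $R^{(i)}$, or it arises from a connected binary minor $H_0$
of $R$ by substituting binary rooted minors $H_t$ of $R^{(i)}$ for some leaves
$t$. The second alternative holds if $H$ contains the root. In that
alternative, take an ordering of $H_0$, and replace each such $t$ by a
root-last ordering of $H_t$, with the root dropped. A prefix of the result is
the union of an expanded prefix of $H_0$ and a prefix of one $H_t$. These two
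sets have the same values of $\la$ in $H$ as the corresponding prefixes have in
$H_0$ and $H_t$. Since $\la$ is subadditive, and the pathwidth of a matroid is
the maximum over its components, we obtain
$$
\beta(R^{(i+1)})\le\beta(R)+\beta(R^{(i)}),\qquad
b(R^{(i+1)})\le\max\{b(R^{(i)}),\ b(R)+\beta(R^{(i)})\}.
$$
Hence, $b(R^{(\ell)})\le b(R)+(\ell-1)\beta(R)$. As
$b(\hO_1)=\beta(\hO_1)=1$, this gives $b(T_1)\le\ell$. With (\ref{eq:free}), it
gives $b(T_{j+1})\le b(T_j)+2\ell$. Thus, $b(T_w)\le2w\ell$.

For $h=4w\ell+1$, the matroids $O_h$ and $O_h^*$ are binary and have pathwidth
greater than $2w\ell$, by Proposition~\ref{prop:pwO}. So $T_w$ is $h$-free.
\qed

\end{document}
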